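\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\sph}[1]{{\bf S}^{#1}}
\newcommand{\dv}{{\rm div}_{\Sigma}}

\begin{document}

\title{A pointwise Reilly formula and sharp bounds for convex boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega^{n+1}$ be a compact manifold with non-negative Ricci curvature whose boundary has principal curvatures at least $1$. X.~Wang conjectured that the area of the boundary is at most that of the unit sphere. We prove this in every dimension when the sectional curvature is non-negative along the normal geodesics. For $n\geq 3$ we prove the stronger statement that the ball is the only maximizer of the total mean curvature. Without the additional hypothesis, we obtain a pointwise version of the Reilly formula, which gives a Bakry--\'Emery inequality for a normalized Dirichlet-to-Neumann operator, and sharp gradient and concentration estimates. The conjecture itself is not settled here.
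\end{abstract}

\section{Introduction}

Throughout, $\Omega$ is a compact connected Riemannian manifold of dimension $n+1\geq 3$ with smooth boundary $\Sigma$. We write $\nu$ for the outer unit normal, $S(X,Y)=\scal{\nabla_X\nu}{Y}$ for the second fundamental form, $H=\frac1n{\rm tr}\,S$, and $\Delta={\rm div}\,\nabla$. Our standing assumption is
\begin{equation}\label{hyp}
\Ric_{\Omega}\geq 0,\qquad S\geq g_{\Sigma}.
\end{equation}

From the Reilly formula \cite{reilly}, Xia \cite{xia} deduced that \eqref{hyp} implies $\lambda_1(\Sigma)\geq n$. Raulot and Savo \cite{rs} extended the formula and the estimate to differential forms. Both results compare the bottom of the spectrum of $\Sigma$ with that of the unit sphere. By Weyl's law, the corresponding question for large eigenvalues is a question about the area, and Wang \cite[Conjecture 2]{wang} conjectured that \eqref{hyp} implies
\begin{equation}\label{wang}
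\Vol(\Sigma)\leq\Vol(\sph n).
\end{equation}
He proved \eqref{wang} for $n=2$, by combining the inequalities of Xia and Hersch. He also proved it under non-negative sectional curvature, where the Gauss equation gives $\Ric_\Sigma\geq n-1$.

In general, Wang proposed to derive \eqref{wang} from a Liouville theorem containing Escobar's conjecture on the first Steklov eigenvalue. Escobar's conjecture holds under non-negative sectional curvature, by Xia and Xiong \cite{xx}. Under \eqref{hyp} it is false \cite{sww,gh}, and so is the Liouville theorem \cite{js}. The recent compactness theorem of Yan and Zhu \cite{yz} does not give the sharp area bound, and we know of no published proof of \eqref{wang} for $n\geq3$.

\subsection{The main estimate}

A \emph{normal segment} is a geodesic which starts on $\Sigma$ and realizes the distance to $\Sigma$. We say that $\Omega$ has \emph{non-negative radial curvature} if every $2$-plane containing the velocity of a normal segment has non-negative sectional curvature. The radial curvature also appears in the Steklov estimates of Liu and Yang \cite{ly}.

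\begin{thm}\label{main}
Assume \eqref{hyp}, and that $\Omega$ has non-negative radial curvature. Then:

a) $\Vol(\Sigma)\leq\Vol(\sph n)$;

b) if $n\geq 3$, then $\displaystyle\int_\Sigma H\leq\Vol(\sph n)$.

\noindent In each case, equality holds if and only if $\Omega$ is the Euclidean unit ball.
\end{thm}

Since $H\geq1$, part b) is stronger than part a). It appears to be new even when the curvature operator is non-negative, which is the setting of the main theorem of \cite{rs}. Unlike the total mean curvature bounds of Shi and Tam \cite{st} and of Miao and Wang \cite{mw}, it involves no isometric embedding of $\Sigma$.

Part a) cannot be obtained by applying Bishop's theorem to $\Sigma$, because under our hypotheses the Ricci curvature of $\Sigma$ may take negative values (Remark \ref{example}). We work instead with the minimizing chords of $\Omega$ issuing from one boundary point.

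Theorem \ref{main} falls short of Wang's conjecture. The radial hypothesis is used only in Lemma \ref{chord}, but we have not been able to remove it.

\subsection{A pointwise Reilly formula}

Our other results need only \eqref{hyp}. Let $\tau$ be the torsion function:
$$
\Delta\tau=-(n+1)\ \text{ in }\Omega,\qquad \tau=0\ \text{ on }\Sigma,
$$
and put $\kappa=-\partial_\nu\tau>0$. For $f\in C^\infty(\Sigma)$, with harmonic extension $\hat f$, define
$$
Df=\frac1\kappa\,\partial_\nu\hat f,\qquad \Gamma(f)=|\nabla^\Sigma f|^2+(Df)^2 .
$$
The operator $D$ is self-adjoint for the probability measure $d\mu=\kappa\,d\sigma/((n+1)\Vol(\Omega))$, where $d\sigma$ is the area measure. On the unit ball $\kappa=1$, and $D$ is the Dirichlet-to-Neumann operator. In analogy with the iterated carr\'e du champ of Bakry and \'Emery \cite{be}, set
$$
\Gamma_2(f)=\scal{\nabla^\Sigma f}{\nabla^\Sigma Df}+Df\cdot D^2f-\tfrac12 D\Gamma(f).
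$$
Theorem \ref{formula} expresses $\Gamma_2(f)$, at each point of $\Sigma$, in terms of $S$ and $\Ric_\Omega$. It has the following consequence.

\begin{thm}\label{BE}
Assume \eqref{hyp}. Then $\Gamma_2(f)\geq\Gamma(f)$ on $\Sigma$ for every $f\in C^\infty(\Sigma)$. If equality holds at one point for some non-constant $f$, then $\Omega$ is the Euclidean unit ball and $f$ is the restriction of an affine function.
\end{thm}

\subsection{Gradient estimates}

Write $P_t=e^{-tD}$ and $\mu(f)=\int_\Sigma f\,d\mu$.

\begin{thm}\label{gradient}
Assume \eqref{hyp} and let $f\in C^\infty(\Sigma)$. Then:

a) $\Gamma(P_tf)\leq e^{-2t}P_t\Gamma(f)$ for all $t\geq0$;

b) if $\Gamma(f)\leq1$, then $|\hat f-\mu(f)|\leq\sqrt{1-2\tau}$ on $\Omega$;

c) if $\Gamma(f)\leq 1$, then $\displaystyle\int_\Sigma e^{s(f-\mu(f))}\,d\mu\leq e^{s^2/(2n+2)}$ for all real $s$.
\end{thm}

All three estimates are sharp in every dimension. For $f=x_1$ on the unit ball, a) is an equality, b) is an equality on the $x_1$-axis, and the two sides of c) agree to second order at $s=0$.

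\section{The pointwise Reilly formula}

We begin with a classical fact on the torsion function, based on the auxiliary function used by Weinberger \cite{weinberger}. Put
$$
\varepsilon=1-|\nabla\tau|^2-2\tau ,
$$
so that $\varepsilon=1-\kappa^2$ on $\Sigma$.

\begin{lemma}\label{torsion}
Assume \eqref{hyp}. Then either $\varepsilon>0$ on all of $\Omega$, or $\varepsilon\equiv0$ and $\Omega$ is the Euclidean unit ball. In particular $\kappa\leq1$.
\end{lemma}

\begin{proof}
By the Bochner formula,
$$
\Delta\varepsilon=-2|\nabla^2\tau+g|^2-2\Ric(\nabla\tau,\nabla\tau)\leq0 .
$$
On $\Sigma$ one has $\nabla^2\tau(\nu,\nu)=nH\kappa-n-1$, hence $\partial_\nu\varepsilon=2n\kappa(H\kappa-1)$.

Suppose that $\min\varepsilon\leq0$. The minimum is attained at a boundary point. There $\kappa\geq1$, so $\partial_\nu\varepsilon\geq0$, and the Hopf lemma forces $\varepsilon$ to be constant. Then $\partial_\nu\varepsilon=0$, which gives $H=\kappa=1$ and $\varepsilon\equiv0$. Moreover $\nabla^2\tau=-g$. Since $\tau$ is constant on $\Sigma$, this equation characterizes Euclidean balls \cite{reilly}, and the radius is $\kappa=1$.
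\end{proof}

Let $K(q,z)$, for $q\in\Sigma$ and $z$ in the interior of $\Omega$, be the Poisson kernel. It is positive. The next identity requires no curvature assumption.

\begin{thm}[Pointwise Reilly formula]\label{formula}
Let $f\in C^\infty(\Sigma)$ and $q\in\Sigma$. Put $c=Df(q)$ and $w=\hat f+c\tau$. Then, at the point $q$,
\begin{equation}\label{pr}
\begin{aligned}
\Gamma_2(f)={}&(Df)^2+\frac1\kappa S(\nabla^\Sigma f,\nabla^\Sigma f)-\frac12D\big[\varepsilon\,(Df-c)^2\big]\\
&+\frac1\kappa\int_\Omega K(q,\cdot)\Big(|\nabla^2w+cg|^2+\Ric(\nabla w,\nabla w)\Big).
\end{aligned}
\end{equation}
\end{thm}

The proof is in the last section. Applying the Hopf lemma to $|\nabla\hat f|^2$ is the method used by Payne \cite{payne} for the Steklov problem in the plane. In higher dimensions it produces the term $\partial_\nu\hat f\cdot\Delta_\Sigma f$, which has no sign. The constant $c$ is chosen so that $\partial_\nu w(q)=0$, and this removes the term.

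\begin{proof}[Proof of Theorem \ref{BE}]
The function $\varepsilon(Df-c)^2$ is non-negative and vanishes at $q$. Hence $D[\varepsilon(Df-c)^2](q)\leq0$, and by the Hopf lemma equality holds only if the function vanishes identically. The integral in \eqref{pr} is non-negative and $\kappa^{-1}S\geq g_\Sigma$. Therefore $\Gamma_2(f)\geq\Gamma(f)$.

Suppose that equality holds at $q$. If $\varepsilon>0$, then $Df\equiv c$. As $\mu(Df)=0$, we get $Df=0$, so $f$ is constant. For non-constant $f$, Lemma \ref{torsion} thus shows that $\Omega$ is the unit ball. In that case $\nabla^2w+cg=\nabla^2\hat f$, and this must vanish.
\end{proof}

\section{Upper bounds for the boundary}

We assume \eqref{hyp} in this section. Let $\rho$ be the distance to $\Sigma$. We use the following theorem of Kasue \cite{kasue} (see also \cite{li}): \emph{if $\Ric_\Omega\geq0$ and $H\geq1$, then $\rho\leq1$, and $\max\rho=1$ only if $\Omega$ is the Euclidean unit ball.}

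\subsection{Minimizing chords}

Since $S>0$, we can extend $\Omega$ to a complete manifold $M=\Omega\cup(\Sigma\times[0,\infty))$, with metric $dt^2+g_t$ on the end and $\partial_tg_t>0$. The projection of the end onto $\Sigma$ shortens curves. So a minimizing geodesic of $M$ between distinct points of $\Sigma$ stays in $\Omega$. By strict convexity, it meets $\Sigma$ only at its endpoints, and does so transversally. We call it a \emph{minimizing chord}.

Fix $p\in\Sigma$ and let $d$ be the distance from $p$. Let $\Sigma_p$ be the set of $q\in\Sigma\setminus\{p\}$ outside the cut locus of $p$. For $q\in\Sigma_p$, let $\gamma$ be the unit speed minimizing chord from $p$ to $q$, and define on $\Sigma_p$
$$
a=-\scal{\gamma'(0)}{\nu(p)},\qquad b=\scal{\gamma'(d)}{\nu(q)},\qquad r=\frac d2 .
$$
Thus $a,b\in(0,1]$ and $|\nabla^\Sigma d|^2=1-b^2$. In the unit ball $a=b=r$.

For $k\geq0$, put
$$
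I_k=\int_{\sph n_+}x_{n+1}^k=\Vol(\sph{n-1})\int_0^{\pi/2}\cos^k\theta\,\sin^{n-1}\theta\,d\theta .
$$
The duplication formula for the sine, and an integration by parts, give
\begin{equation}\label{moments}
2^nI_{n-1}=\Vol(\sph n),\qquad \frac{n-2}2\,I_{n-3}=(n-1)I_{n-1}\quad(n\geq3).
\end{equation}

\begin{lemma}\label{bishop}
The set $\Sigma_p$ is open and has full measure in $\Sigma$. For every continuous function $\psi$ on $[0,1]$ which is positive on $(0,1]$,
\begin{equation}\label{bishopineq}
\int_\Sigma\frac{\psi(a)\,b}{d^{\,n}}\leq\int_{\sph n_+}\psi(x_{n+1}).
\end{equation}
If equality holds, then almost every inward unit vector at $p$ is the initial velocity of a minimizing chord ending in $\Sigma_p$.
\end{lemma}

\begin{proof}
The cut locus is closed, so $\Sigma_p$ is open. Let $E$ map an inward unit vector at $p$ to the point where the corresponding geodesic first returns to $\Sigma$. By transversality, $E$ is defined on an open set and is smooth. Its Jacobian is $|J|/b$, where $J$ is the determinant of the $n$ normal Jacobi fields which vanish at $p$ and have orthonormal initial derivatives.

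Points conjugate to $p$ along a minimizing chord are critical values of $E$, so they form a null set. If two minimizing chords end at $q$, their final velocities both point outwards, and therefore have different tangential parts. Then the Lipschitz function $d|_\Sigma$ is not differentiable at $q$, so such points also form a null set. This proves the first claim.

The map $E$ restricts to a diffeomorphism from an open set of directions onto $\Sigma_p$. On this set $0<J\leq d^{\,n}$, by Bishop's inequality. The remaining claims follow by a change of variables.
\end{proof}

The next lemma is the only place where the radial curvature enters. The concavity of $\rho-\rho^2/2$ was used by Xia and Xiong \cite{xx}. We include the short argument in order to show which planes are involved.

\begin{lemma}\label{chord}
Assume that $\Omega$ has non-negative radial curvature, and put $h=\rho-\rho^2/2$. Along a unit speed minimizing chord $\gamma$ of length $d$,
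\begin{equation}\label{depth}
h(\gamma(s))\geq\frac{s(d-s)}2 .
\end{equation}
Consequently $a\geq r$ and $b\geq r$ on $\Sigma_p$.
\end{lemma}

\begin{proof}
Fix $\beta>1$, so that $\beta>\rho$ everywhere. Let $z$ be an interior point, $\ell=\rho(z)$, and let $\alpha:[0,\ell]\to\Omega$ be a unit speed normal segment ending at $z$. Write a unit vector at $z$ as $X=\xi\alpha'(\ell)+Y(\ell)$, where $Y$ is parallel along $\alpha$ and orthogonal to it.

Consider a variation of $\alpha$ through curves from $\Sigma$ to $\exp_z(tX)$, whose variation field has normal part $\frac{\beta-s}{\beta-\ell}Y(s)$. The length $L(t)$ of these curves satisfies $L(t)\geq\rho(\exp_z tX)$, $L(0)=\ell$ and $L'(0)=\xi$. In the second variation formula, the curvature term involves only planes containing $\alpha'$. Using also $S\geq g_\Sigma$, we get
$$
L''(0)\leq\frac{\ell-\beta^2}{(\beta-\ell)^2}\,|Y|^2\leq-\frac{|Y|^2}{\beta-\ell}.
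$$
The function $x\mapsto\beta x-x^2/2$ is increasing for $x<\beta$. Hence $\beta L-L^2/2$ is an upper barrier for $\beta\rho-\rho^2/2$ along $\exp_z tX$. Its second derivative at $t=0$ is at most $-|Y|^2-\xi^2=-1$.

Letting $\beta\to1$, we find that $h(\gamma(s))+s^2/2$ is concave. Since $h$ vanishes at both ends of $\gamma$, this gives \eqref{depth}. Finally $h(\gamma(s))=as+o(s)$ and $h(\gamma(d-s))=bs+o(s)$ as $s\to0$, so $a,b\geq d/2$.
\end{proof}

\begin{lemma}\label{laplace}
Let $n\geq3$, and assume that $b\geq r$ on $\Sigma_p$. Then
\begin{equation}\label{totalH}
n\int_\Sigma H\leq\int_\Sigma\Big(1+\frac n{2rb}-\frac1{b^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
On $\Sigma_p$ write $\nabla d=Z+b\nu$, with $Z=\nabla^\Sigma d$. The identity $\nabla^2d(\nabla d,\cdot)=0$ gives $\nabla^2d(\nu,\nu)=b^{-2}\nabla^2d(Z,Z)$. On $T\Sigma$ one has $\nabla^2d=\nabla^2_\Sigma d+bS$. Therefore
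$$
\Delta d=\Delta_\Sigma d+\frac{\nabla^2_\Sigma d(Z,Z)}{b^2}+nHb+\frac{S(Z,Z)}b .
$$
Put $A(Z)=Z/\sqrt{1-|Z|^2}=Z/b$. The first two terms on the right add up to $b\,\dv A(Z)$. Since $\Delta d\leq n/d$ and $S(Z,Z)\geq1-b^2$, we obtain
\begin{equation}\label{div}
\dv A(Z)\leq1+\frac n{2rb}-\frac1{b^2}-nH=:F\qquad\text{on }\Sigma_p .
\end{equation}

We claim that \eqref{div} holds in the sense of distributions on $\Sigma\setminus\{p\}$. Work in a coordinate patch of $\Sigma$ whose closure does not contain $p$. There $d$ is semiconcave, and $|Z|^2\leq1-d^2/4$ almost everywhere. Let $d_j$ be mollifications of $d$. For large $j$, there are constants $C,\delta>0$ with $\nabla^2_\Sigma d_j\leq Cg_\Sigma$ and $|\nabla^\Sigma d_j|\leq1-\delta$. Moreover $d_j\to d$ in $C^2_{\rm loc}$ on the open set $\Sigma_p$, which has full measure.

The function $\dv A(\nabla^\Sigma d_j)$ is the trace of $\nabla^2_\Sigma d_j$ against a uniformly bounded positive tensor, so it is uniformly bounded above. For a test function $\chi\geq0$ supported in the patch, dominated convergence and Fatou's lemma give
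$$
-\int_\Sigma\scal{\nabla^\Sigma\chi}{A(Z)}=\lim_j\int_\Sigma\chi\,\dv A(\nabla^\Sigma d_j)\leq\int_\Sigma\chi F .
$$
The claim follows by a partition of unity.

Now take $0\leq\chi\leq1$ vanishing within distance $t$ of $p$, equal to $1$ beyond distance $2t$, and with $|\nabla^\Sigma\chi|\leq C/t$. As $|A(Z)|\leq2/d$, the left side is $O(t^{n-2})$. Also $|F|\leq C/d^2$, which is integrable because $n\geq3$. Letting $t\to0$ gives $\int_\Sigma F\geq0$.
\end{proof}

\subsection{The main upper bound}

\begin{proof}[Proof of Theorem \ref{main}]
a) By Lemma \ref{chord}, $a^{n-1}b\geq r^n$. Lemma \ref{bishop} with $\psi(x)=x^{n-1}$ and \eqref{moments} give
$$
\Vol(\Sigma)\leq2^n\int_\Sigma\frac{a^{n-1}b}{d^{\,n}}\leq2^nI_{n-1}=\Vol(\sph n).
$$

b) Let $t=r/b\in(0,1]$. For $n\geq3$, the function $\frac n2t^2-t^3$ is increasing on $[0,1]$. Hence $\frac n2t-t^2\leq\frac{n-2}{2t}$, and
$$
1+\frac n{2rb}-\frac1{b^2}=1+\frac{\frac n2t-t^2}{r^2}\leq\frac1t\Big(1+\frac{n-2}{2r^2}\Big)=\frac{\psi(r)\,b}{r^n},
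$$
where now
$$
\psi(x)=x^{n-1}+\frac{n-2}2\,x^{n-3}.
$$
This function is strictly increasing, so $\psi(r)\leq\psi(a)$. Lemmas \ref{laplace} and \ref{bishop}, together with \eqref{moments}, yield
$$
n\int_\Sigma H\leq2^n\int_\Sigma\frac{\psi(a)\,b}{d^{\,n}}\leq2^n\Big(I_{n-1}+\frac{n-2}2I_{n-3}\Big)=n\Vol(\sph n).
$$

\noindent{\bf The equality case.} Equality clearly holds for the unit ball. Conversely, assume equality in a) or in b). Then $a=r$ almost everywhere on $\Sigma_p$, and hence everywhere on $\Sigma_p$ by continuity. Also \eqref{bishopineq} is an equality, so there are points of $\Sigma_p$ at which $a$ is arbitrarily close to $1$. The corresponding chords have length arbitrarily close to $2$. Applying \eqref{depth} at their midpoints, we get $\max h\geq\frac12$, that is, $\max\rho=1$. By Kasue's theorem, $\Omega$ is the unit ball.
\end{proof}

Let $\lambda_{k,p}$ denote the $k$-th positive eigenvalue of the Hodge Laplacian on $p$-forms.

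\begin{cor}
Under the assumptions of Theorem \ref{main}, suppose that $\Omega$ is not the Euclidean unit ball. Then its volume is strictly smaller than that of the ball. Moreover, for each degree $0\leq p\leq n$, one has $\lambda_{k,p}(\Sigma)>\lambda_{k,p}(\sph n)$ for all but finitely many $k$.
\end{cor}

\begin{proof}
By Lemma \ref{torsion}, $(n+1)\Vol(\Omega)=\int_\Sigma\kappa\leq\Vol(\Sigma)<\Vol(\sph n)$. By Weyl's law, the ratio $\lambda_{k,p}(\Sigma)/\lambda_{k,p}(\sph n)$ tends to $(\Vol(\sph n)/\Vol(\Sigma))^{2/n}>1$.
\end{proof}

\begin{rem}\label{example}\rm
The assumptions of Theorem \ref{main} do not imply $\Ric_\Sigma\geq0$. Start with the spherical cap $dt^2+\sin^2t\,g_{\sph n}$, $0\leq t\leq t_0<\pi/2$, where $(n-1)\cot^2t_0<\frac14$. Replace $g_{\sph n}$ by
$$
\big(1+\delta^2\chi(t)\varphi(x/\delta)\big)g_{\sph n}.
$$
Here $x$ are normal coordinates on $\sph n$, $\varphi\in C_c^\infty({\bf R}^n)$ is non-zero, and $0\leq\chi\leq1$ is a cut-off function supported near $t_0$, with $\chi(t_0)=1$.

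The normal segments are unchanged. The radial curvatures and the principal curvatures change by $O(\delta^2)$. Up to $O(\delta)$, the Ricci tensors of $\Omega$ and of the slices $\{t={\rm const}\}$ both change by the tangential tensor $\chi(t)B(x/\delta)$, where
$$
B=-\tfrac12\big((n-2)\nabla^2\varphi+\Delta\varphi\,{\rm Id}\big).
$$
The trace of $B$ has zero integral and does not vanish identically. So we can multiply $\varphi$ by a positive constant to make the least eigenvalue of $B/\sin^2t_0$, over all of ${\bf R}^n$, equal to $\frac12-n$.

If the support of $\chi$ is thin and $\delta$ is small, the new metric has positive Ricci and radial curvature, and strictly convex boundary. However, the least Ricci curvature of $\Sigma$ is $(n-1)\cot^2t_0-\frac12+O(\delta)<0$. After rescaling, \eqref{hyp} holds.
\end{rem}

\section{Gradient estimates for the boundary semigroup}

The operator $D$ is a non-negative, self-adjoint, elliptic pseudodifferential operator of order one. Hence $P_tf$ is smooth on $[0,\infty)\times\Sigma$ and converges smoothly to $\mu(f)$. At a maximum point of a function $\phi$ one has $D\phi\geq0$, so the parabolic comparison principle holds for $\partial_t+D$.

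For $f\in C^\infty(\Sigma)$ and $c\in{\bf R}$, define on $\Omega$
\begin{equation}\label{Q}
Q_c=|\nabla w|^2+2c\,\widehat{Df}-c^2(1-2\tau),\qquad w=\hat f+c\tau .
\end{equation}

\begin{lemma}\label{prep}
Without any curvature assumption, one has:

(i) $\Delta Q_c=2|\nabla^2w+cg|^2+2\Ric(\nabla w,\nabla w)$ in $\Omega$;

(ii) $Q_c=\Gamma(f)-\varepsilon(Df-c)^2$ on $\Sigma$.
\end{lemma}

\begin{proof}
The Laplacian $\Delta w=-(n+1)c$ is constant. So the Bochner formula gives
$$
\Delta|\nabla w|^2=2|\nabla^2w+cg|^2+2(n+1)c^2+2\Ric(\nabla w,\nabla w).
$$
The remaining terms of \eqref{Q} have Laplacian $-2(n+1)c^2$, which proves (i). On $\Sigma$ we have $\partial_\nu w=\kappa(Df-c)$. Hence $Q_c=|\nabla^\Sigma f|^2+\kappa^2(Df-c)^2+2cDf-c^2$, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gradient}]
Put $f_t=P_tf$, and let $u_t$ be its harmonic extension.

a) By the definition of $\Gamma_2$ and by Theorem \ref{BE},
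$$
(\partial_t+D)\Gamma(f_t)=-2\Gamma_2(f_t)\leq-2\Gamma(f_t).
$$
The comparison principle gives the assertion.

b) By a), $\Gamma(f_t)\leq e^{-2t}$. Apply Lemma \ref{prep} to $f_t$. Since $\varepsilon\geq0$ and $\Ric\geq 0$, the maximum principle gives $Q_c\leq e^{-2t}$ on $\Omega$ for every $c$. The harmonic extension of $Df_t$ is $-\partial_tu_t$, so
$$
-2c\,\partial_tu_t-c^2(1-2\tau)\leq e^{-2t}\qquad\text{for all }c\in{\bf R}.
$$
This means that $|\partial_tu_t|\leq e^{-t}\sqrt{1-2\tau}$. Now integrate over $0<t<\infty$.

c) We follow the semigroup form of the Herbst argument (see \cite{bgl}). The case $c=0$ of the bound on $Q_c$ reads $|\nabla u_t|^2\leq e^{-2t}$. For a subharmonic function $\phi$, Green's formula gives
$$
\int_\Sigma\kappa\phi-(n+1)\int_\Omega\phi=\int_\Omega\tau\Delta\phi\geq0 ,
$$
that is, $\int_\Omega\phi\leq\Vol(\Omega)\,\mu(\phi)$. Put $m(t)=\mu(e^{sf_t})$. Since $e^{su_t}$ is subharmonic,
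$$
m'(t)=-\frac{s^2}{(n+1)\Vol(\Omega)}\int_\Omega e^{su_t}|\nabla u_t|^2\geq-\frac{s^2e^{-2t}}{n+1}\,m(t).
$$
Integrating, and using $m(\infty)=e^{s\mu(f)}$, we get $m(0)\leq e^{s\mu(f)}e^{s^2/(2n+2)}$.
\end{proof}

\section{Proof of Theorem \ref{formula}}

Let $c=Df(q)$, and let $Q_c$ be as in \eqref{Q}. We compute $\partial_\nu Q_c(q)$ in two ways.

For every $\phi\in C^\infty(\Omega)$, Green's representation gives
$$
\partial_\nu\phi(q)=\kappa\,D(\phi|_\Sigma)(q)+\int_\Omega K(q,\cdot)\,\Delta\phi .
$$
By Lemma \ref{prep} we obtain, at $q$,
\begin{equation}\label{one}
\begin{aligned}
\partial_\nu Q_c={}&\kappa D\Gamma(f)-\kappa D\big[\varepsilon(Df-c)^2\big]\\
&+2\int_\Omega K(q,\cdot)\Big(|\nabla^2w+cg|^2+\Ric(\nabla w,\nabla w)\Big).
\end{aligned}
\end{equation}

On the other hand, $\partial_\nu w=\kappa(Df-c)$ vanishes at $q$. It follows that, at $q$,
$$
\nabla w=\nabla^\Sigma f,\qquad\nabla^\Sigma(\partial_\nu w)=\kappa\nabla^\Sigma Df .
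$$
In particular, no derivative of $\kappa$ appears. For a tangent vector $X$ one has $\nabla^2w(\nu,X)=X(\partial_\nu w)-S(X,\nabla^\Sigma f)$. Therefore
$$
\partial_\nu|\nabla w|^2=2\kappa\scal{\nabla^\Sigma f}{\nabla^\Sigma Df}-2S(\nabla^\Sigma f,\nabla^\Sigma f)\qquad\text{at }q .
$$
The other two terms of \eqref{Q} have normal derivatives $2c\kappa D^2f$ and $-2c^2\kappa$. Hence, at $q$,
\begin{equation}\label{two}
\partial_\nu Q_c=2\kappa\Big(\scal{\nabla^\Sigma f}{\nabla^\Sigma Df}+Df\cdot D^2f-(Df)^2\Big)-2S(\nabla^\Sigma f,\nabla^\Sigma f).
\end{equation}
Equating \eqref{one} and \eqref{two} and dividing by $2\kappa(q)$ gives \eqref{pr}. \hfill$\square$

\end{document}
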